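# Note on the Passage from the Transient to the Stationary Fluctuation Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary fluctuation theorem of Gallavotti and Cohen is derived from the transient identity of Evans and Searles without the Chaotic Hypothesis, with an error independent of the waiting and observation times. For reversible systems with a dominated contracting direction and sufficiently fast relaxation, it holds in this form if and only if the attractor is dense. All assumptions are verified for a thermostatted particle on a vibrating manifold, which is not an Anosov system.

---

In 1999 Cohen and Gallavotti [1] showed by an example that the identity of Evans and Searles (ESI) does not imply their Fluctuation Theorem (GCFT). They observed that after a waiting time $T$ the ESI leaves an error $O(T)$, whereas the stationary state requires $T=\infty$. They asked under which assumptions a finite relaxation time can replace $T$. This note gives such assumptions.

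The fluctuation relation was found in 1993 by Evans, Cohen and Morriss [2]. To state it, let $S$ be a $C^2$ diffeomorphism of a compact connected Riemannian manifold $M$ with normalized volume $\mu_L$. Let $I$ be an isometric involution with $ISI=S^{-1}$. Put
$$\sigma=-\ln|\det DS|,\qquad \Sigma_\tau=\sum_{k=0}^{\tau-1}\sigma\circ S^k,\qquad \rho_T=e^{\Sigma_T\circ S^{-T}} .$$
In time $T$ the distribution $\mu_L$ evolves into $\mu_T=\rho_T\mu_L$. The stationary state is the weak limit $\mu_\infty$, and $\sigma_+=\mu_\infty(\sigma)$.

Since $\Sigma_\tau\circ IS^\tau=-\Sigma_\tau$, a change of variables gives the ESI of 1994 [3]:
$$\mu_L\big(G(-\Sigma_\tau)\big)=\mu_L\big(G(\Sigma_\tau)e^{-\Sigma_\tau}\big).\tag{1}$$
We measure the probability of a contraction $s=p\sigma_+\tau$, with resolution $\eta\in(0,1]$, by
$$\pi_{T,\tau}(s)=\mu_T\big(w_\eta(\Sigma_\tau-s)\big),\qquad w_\eta(t)=e^{-t/2-|t|/\eta}.$$
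Sharp windows are also treated below. Because $w_\eta(-t)=e^tw_\eta(t)$, eq. (1) gives $\pi_{0,\tau}(s)=e^s\pi_{0,\tau}(-s)$. Because $|\ln\rho_T|\le T\|\sigma\|_\infty$, one recovers the estimate of [1],
$$\ln\frac{\pi_{T,\tau}(s)}{\pi_{T,\tau}(-s)}=s+O(T).\tag{2}$$
The GCFT of 1995 [4] gives a bounded error at $T=\infty$ under the Chaotic Hypothesis, that is, for transitive Anosov maps.

The stationary relation was later proved for Anosov flows [5], for Gibbs and weak Gibbs states of expansive maps with specification [6], and, in a limited range, for weakly forced Lorentz gases [7]. These results assume uniform hyperbolicity or a Gibbs property. Searles, Rondoni and Evans [8] deduced it from the ESI by assuming control of averages *conditioned on the rare fluctuation itself*, and left open which systems have that property. Jakšić, Pillet and Rey-Bellet [9] formulated the exchange of the limits in $T$ and $\tau$ as a principle, to be checked in each model. Kurchan [10] argued on physical grounds that attractor and repeller must overlap.

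Our assumptions do not refer to rare events.

**(H1)** There is a continuous invariant splitting $TM=E^s\oplus E^{cu}$, with $E^s\ne0$, and there are $\lambda>\kappa\ge0$ such that for all $k\geq 0$
$$\|DS^k|_{E^s}\|\le Ce^{-\lambda k},\qquad \|DS^{-k}|_{E^{cu}}\|\le Ce^{\kappa k}.$$

**(H2)** For some probability measure $\mu_\infty$, some integer $q\ge1$ and all $f,g\in C^q$,
$$|\mu_L(f\cdot g\circ S^T)-\mu_L(f)\mu_\infty(g)|\le Ce^{-\gamma T}\|f\|_{C^q}\|g\|_{C^q},$$
where $\gamma>a\kappa$ and $a=q+\dim E^{cu}$.

Thus $E^{cu}$ may contain directions that expand on some trajectories and contract on others. For an interval $Y$, let $Y^\eta$ denote its $\eta$-neighborhood.

**Theorem 1.** *Under (H1) and (H2) the following are equivalent.*

*(i) The support of $\mu_\infty$ is $M$.*

*(ii) For each $\eta$ there is $C_\eta$ such that, for all $0\le T\le\infty$, all $\tau$ and all intervals $Y$,*
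$$\mu_T(\Sigma_\tau\in Y)\le C_\eta\,\mu_L(\Sigma_\tau\in Y^\eta),\qquad \mu_L(\Sigma_\tau\in Y)\le C_\eta\,\mu_T(\Sigma_\tau\in Y^\eta).$$

*(iii) For each $\eta$ there is $C_\eta$ such that, for all $0\le T\le\infty$, all $\tau$ and all real $s$,*
$$\Big|\ln\frac{\pi_{T,\tau}(s)}{\pi_{T,\tau}(-s)}-s\Big|\le C_\eta .\tag{3}$$

*(iv) $\mu_\infty(e^{-\Sigma_\tau})$ does not tend to $0$ as $\tau\to\infty$.*

*Moreover, eq. (3) for $T=\infty$ alone implies all four statements.*

So the $O(T)$ in eq. (2) becomes $O(1)$. For sharp windows, (ii) and eq. (1) give
$$\mu_T(\Sigma_\tau\in Y)\le C'_\eta\,e^{\sup Y}\mu_T(-\Sigma_\tau\in Y^{2\eta}).$$
Transitive Anosov maps satisfy (H1) with $\kappa=0$, and for them (H2) and (i) are classical (see [11]). Hence the bounded-error relation of [4] is a special case.

We first give an example beyond that case. A particle moves on a compact connected manifold of dimension $n\ge2$, whose smooth metric $g_{ij}$ has negative sectional curvature. The manifold vibrates, so that the kinetic energy is
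$$K=\tfrac12\big[g^{ij}(\mathbf q)+\varepsilon(1-\cos\omega t)B^{ij}(\mathbf q)\big]p_ip_j .$$
Here $B^{ij}$ is smooth, symmetric and not a constant multiple of $g^{ij}$. A Gaussian thermostat keeps $K=\frac12$:
$$\dot{\mathbf q}=\partial_{\mathbf p}K,\qquad \dot{\mathbf p}=-\partial_{\mathbf q}K-\alpha\mathbf p,\qquad \alpha=\frac{\partial_tK}{2K}.\tag{4}$$
Let $S$ be the evolution over one period $t_0=2\pi/\omega$. It acts on $M=\{g^{ij}p_ip_j=1\}$ and is reversed by $\mathbf p\to-\mathbf p$. It is never Anosov: time reversal exchanges stable and unstable spaces, so a reversible Anosov map needs an even dimension, while $\dim M=2n-1$.

Let $\mathcal C(t)$ be the autocovariance of $B=B^{ij}p_ip_j$ under the undriven geodesic flow, and put $\hat{\mathcal C}(\omega)=\int_{\mathbb R}\mathcal C(t)\cos\omega t\,dt$.

**Theorem 2.** *For every $\omega>0$ outside a discrete set there is $c>0$ such that, for all sufficiently small $\varepsilon\ne0$, the map $S$ satisfies (H1), (H2) and (i)–(iv), and*
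$$\sigma_+=\frac\pi8\,n^2\omega\,\hat{\mathcal C}(\omega)\,\varepsilon^2+o(\varepsilon^2)>0.\tag{5}$$
*There is an analytic, strictly concave function $\zeta$ on $|p|<c/|\varepsilon|$ such that, for every open interval $Y$ in this range,*
$$\lim_{\tau\to\infty}\frac1\tau\ln\mu_\infty\Big(\frac{\Sigma_\tau}{\sigma_+\tau}\in Y\Big)=\sup_Y\zeta,\qquad \zeta(p)-\zeta(-p)=p\,\sigma_+ .\tag{6}$$

Both proofs use the following standard facts about strong stable foliations [12]. Under (H1), $E^s$ is tangent to an invariant foliation with uniformly $C^2$ leaves. Finitely many boxes $x=\Phi(y,t)$ cover $M$, in which $t$ is a regular $C^2$ parameter on the leaf $y=\text{const}$ and $d\mu_L=J\,dy\,dt$. The maps $\Phi$, $\Phi^{-1}$, $\partial_t\Phi$ and $\ln J$ are Hölder continuous with some exponent $\theta>0$. These structures persist, with uniform constants, under $C^2$-small perturbations.

Second, we derive the GCFT from the ESI. The idea is that $\rho_T$ may converge to a singular measure while its *averages over stable leaves* converge uniformly. Only these averages affect the future.

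*Proof of Theorem 1.* Let $m$ be the volume on the leaves, and let $W(x,\delta)$ be the ball of small radius $\delta$ in the leaf of $x$. Using the leaf distance $d$, set
$$\chi_x(y)=\max\{0,1-d(x,y)/\delta\},\qquad \bar\rho_T(x)=\int\chi_x\rho_T\,dm .$$
Each $\bar\rho_T$ is continuous and positive. Constants below may depend on $\delta$, but not on $x$, $T$ or $\tau$. With $r_0$ small, define
$$T_\infty=\frac{a+1}{\gamma-a\kappa},\qquad r=r_0e^{-(\gamma+\kappa)T/(a+1)},\qquad \epsilon_T=(T+1)e^{-T/T_\infty}.$$
Then both $(T+1)re^{\kappa T}$ and $r^{-a}e^{-\gamma T}$ are $O(\epsilon_T)$.

We begin by thickening a leaf, a device due to Margulis (see [13]). Let $\chi\ge0$ be Lipschitz and supported in $W(x,\delta)$. In a chart, convolve $\chi m$ with a smooth probability density of radius $r$, and call the result $\varphi_T\mu_L$. The leaf has codimension $\dim E^{cu}$, so $\|\varphi_T\|_{C^q}\le Cr^{-a}$. We claim that
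$$\Big|\mu_L(\varphi_TF)-\int\chi F\,dm\Big|\le C\epsilon_T\int_{W(x,2\delta)}F\,dm\tag{7}$$
for $F=\rho_T$, for $F=\rho_{T+1}$, and for $F=g\circ S^{-T}$ with $g$ a fixed positive smooth function.

To see this, fix a smooth bundle $\mathcal N$ complementary to $E^s$. By (H1), the bundles $\mathcal N_T=DS^T\mathcal N$ are uniformly transverse to $E^s$, and $\|DS^{-k}|_{\mathcal N_T}\|\le Ce^{\kappa k}$ for $k\le T$.

Given a translation $v$ with $|v|\le r$, put $h_t(y)=y_t+tv$ for $0\le t\le1$. Here $y_0=y$, and $\dot y_t$ is the unique vector tangent to the leaf for which $\dot y_t+v\in\mathcal N_T(h_ty)$. Thus $y_t$ is the flow of a $C^1$ vector field of size $O(r)$ on the leaf. For $k\le T$ the points $S^{-k}h_t(y)$ move with speed $O(re^{\kappa T})$. Hence $\ln F(h_ty)$ varies by $O(\epsilon_T)$. For $F=\rho_{T+1}$ one uses $\mathcal N_{T+1}$ instead.

It remains to control the Jacobian of $h_t$. The action of $DS^{-k}$ on planes near $E^s$ contracts by $Ce^{-(\lambda-\kappa)k}$. By the chain rule, the tangent planes to the images of $S^{-k}h_t$ therefore also move with speed $O(re^{\kappa T})$. Summing over $k$, the logarithm of the Jacobian of $S^{-T}$ along the translated leaf, taken at $h_t(y)$, varies by $O(\epsilon_T)$.

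On the other hand, the velocity $Z$ of $j_t=S^{-T}h_t$ lies in $\mathcal N$. Let $\nu$ be the volume form of $\mathcal N^\perp$, locally defined up to sign and extended so as to have kernel $\mathcal N$. Since $\iota_Z\nu=0$, Cartan's formula gives
$$\partial_t\,j_t^*\nu=j_t^*(\iota_Zd\nu)=O(re^{\kappa T})\,j_t^*\nu .$$
The ratio of $|\nu|$ to the induced volume is a smooth positive function of the tangent plane. So the logarithm of the Jacobian of $j_t$ also varies by $O(\epsilon_T)$.

Dividing the two Jacobians, we find that $h_1$, and hence $y\mapsto y_1$, has Jacobian $e^{O(\epsilon_T)}$. We change variables in $\int\chi(y)F(y+v)\,dm(y)$, use $\chi(y_1)=\chi(y)+O(r)$, and average over $v$. This proves eq. (7).

Now (H2) gives
$$|\mu_L(\varphi_T(\rho_{T+1}-\rho_T))|=|\mu_{T+1}(\varphi_T)-\mu_T(\varphi_T)|\le C\epsilon_T .$$
Also $\rho_{T+1}\le C\rho_T$, and boundedly many leaf balls of radius $\delta/2$ cover $W(x,2\delta)$. So eq. (7) yields
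$$\|\bar\rho_{T+1}-\bar\rho_T\|_\infty\le C\epsilon_T\,(1+\|\bar\rho_T\|_\infty).$$
The product $\prod_T(1+C\epsilon_T)$ converges. Therefore the $\bar\rho_T$ are uniformly bounded, and they have a continuous limit with
$$\|\bar\rho_T-\bar\rho_\infty\|_\infty\le C(T+1)e^{-T/T_\infty}.\tag{8}$$
In this sense $T_\infty$ is the finite time asked for in [1].

Fubini's theorem in the boxes shows that, for $G\ge0$, the integrals $\int d\mu_L(x)\int\chi_xG\,dm$ and $\mu_L(G)$ agree up to a bounded factor. Take $G=\rho_TF$ with $F\ge0$ continuous. If $F^+(x)$ and $F^-(x)$ are the supremum and infimum of $F$ on $W(x,\delta)$, we get
$$C^{-1}\mu_L(\bar\rho_TF^-)\le\mu_T(F)\le C\mu_L(\bar\rho_TF^+).\tag{9}$$
By eq. (8) this includes $T=\infty$. By (H1), the oscillation of $\Sigma_\tau$ on $W(x,\delta)$ is at most $C_0\delta$, with $C_0$ independent of $\tau$ and $\delta$. There are now two cases.

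*Suppose that $\bar\rho_\infty>0$ everywhere, for every small $\delta$.* Then $\inf_{T,x}\bar\rho_T(x)>0$ by eq. (8). Applying eq. (9) to bump functions gives (i). Applying it with $C_0\delta<\eta/2$ to continuous cutoff functions of $\Sigma_\tau$ gives (ii).

Since $\ln w_\eta$ is Lipschitz, eq. (9) also shows that $\pi_{T,\tau}(s)/\pi_{0,\tau}(s)$ is bounded above and below. With the ESI this gives (iii). Finally, eq. (3) at $T=\infty$ says that $e^{-s}\pi_{\infty,\tau}(s)\ge e^{-C_\eta}\pi_{\infty,\tau}(-s)$. Integration over $s$ gives $\mu_\infty(e^{-\Sigma_\tau})\ge e^{-C_\eta}$, which implies (iv).

*Suppose instead that $\bar\rho_\infty(x_0)=0$ for some $\delta$ and $x_0$.* Let $x\in W(x_0,\delta/2)$. For large $k$, the map $S^k$ sends $W(S^{-k}x,\delta)$ into $W(x_0,3\delta/4)$. The identity $\rho_T=(\rho_{T+k}/\rho_k)\circ S^k$ then gives $\bar\rho_T(S^{-k}x)\le C_k\,\bar\rho_{T+k}(x_0)$. Hence $\bar\rho_\infty\circ S^{-k}$ vanishes on $W(x_0,\delta/2)$.

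Take a nonzero $\chi$ supported in that ball. Time reversal gives $\mu_L(\varphi_k\cdot g\circ S^{-k})=\mu_L(\varphi_k\circ I\cdot g\circ I\circ S^k)$. So eq. (7) and (H2) imply
$$\int\chi\cdot g\circ S^{-k}\,dm\longrightarrow\mu_\infty(g\circ I)\int\chi\,dm .$$
This extends to continuous $g$ by approximation. Choosing $g=\bar\rho_\infty$, we get $\mu_\infty(\bar\rho_\infty\circ I)=0$.

By eq. (9) with $F=1$, the continuous function $\bar\rho_\infty\geq 0$ is not identically zero. Thus (i) fails. Again by eq. (9),
$$\mu_\infty(e^{-\Sigma_\tau})\le C\mu_L(\bar\rho_\infty e^{-\Sigma_\tau})=C\mu_\tau(\bar\rho_\infty\circ I)\longrightarrow0 .$$
So (iv) fails, and with it eq. (3) at $T=\infty$. Statement (ii) fails too, since summing it over unit intervals would give $\mu_\infty(e^{-\Sigma_\tau})\ge C^{-1}\mu_L(e^{-\Sigma_\tau})=C^{-1}$. ∎

For the example we must prove exponential relaxation, uniformly in $\varepsilon$. At $\varepsilon=0$ this is due to Dolgopyat and Liverani [14]. Tsujii and Zhang [15] recently obtained exponential relaxation near the time-one maps of generic volume-preserving Anosov flows in dimension three. We need geodesic flows in every dimension, and we need weights, so we give a proof. It uses the contact geometry as in [14, 16], the Heisenberg approximation of Folland and Stein [17], and an operator renewal equation in the spirit of [18].

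*Proof of Theorem 2.* The Hamiltonian $H=\sqrt{2K}$ is homogeneous of degree one, so its flow preserves $\Theta=\mathbf p\cdot d\mathbf q$. Along this flow $\dot H=\alpha H$, and dividing the momenta by $H$ gives eq. (4). Since $\mu_L$ is proportional to $\Theta\wedge(d\Theta)^{n-1}$,
$$S^*\Theta=e^{-\sigma/n}\Theta,\qquad \sigma=n\int_0^{t_0}\alpha\,dt,\qquad \|\sigma\|_{C^1}=O(\varepsilon).\tag{10}$$

The geodesic flow is Anosov and mixing [19]. Call its time-$t_0$ map $S_0$. Its splitting persists for $S$ as $E^s\oplus E^c\oplus E^u$, with a uniform rate $\lambda$ on $E^s$ and $E^u$. The facts about boxes apply to both foliations.

Iterating eq. (10) forwards or backwards shows, for small $\varepsilon$, that $\Theta$ and $d\Theta$ vanish on $E^s$ and on $E^u$. These are therefore uniformly transverse Lagrangian subspaces of $\ker\Theta$. On $E^c$ the form $\Theta$ is comparable to length. So (H1) holds with $\kappa=\|\sigma\|_\infty$.

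We treat (H2) and the large deviations together. Let $\psi=-\xi\sigma$ with $\xi\in\mathbb C$, and assume $\|\psi\|_{C^1},\|\sigma\|_{C^1}\le\delta_1$, where $\delta_1$ will be fixed below. Write $\langle f,g\rangle=\mu_L(fg)$ and define
$$UF=e^\psi F\circ S,\qquad Lh=(he^{\psi+\sigma})\circ S^{-1},\qquad \|g\|_u=\|g\|_2+\|dg|_{E^u}\|_2 .$$
Then $L$ is the transpose of $U$, and the chain rule gives
$$\|L^kh\|_u\le Ce^{2\delta_1k}\big(\|h\|_2+e^{-\lambda k}\|dh\|_2\big).\tag{11}$$
From here on, constants are uniform in small $\varepsilon$ and $\delta_1$, and $\theta$ is decreased when necessary.

Take a smooth partition of unity $\vartheta_i$ such that each support has a neighborhood lying in a stable box $\Phi_i$, an unstable box and a Darboux chart. Let $\chi$ now be an even smooth probability density on $\mathbb R^{n-1}$ with small support. For $x=\Phi_i(y,t)$ and $x'=\Phi_i(y,t')$ put
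$$V(x,x')=\sum_{k\ge0}\big[\psi(S^kx)-\psi(S^kx')\big],\qquad \mathcal A_iF(x)=\vartheta_i(x)\int\chi(t')e^{V(x,x')}F(x')\,dt',$$
and let $\mathcal A=\sum_i\mathcal A_i$. The terms of $V$ are $O(\delta_1e^{-\lambda k})$ and have Lipschitz constants $O(\delta_1C^k)$. So $V$ has Hölder norm $O(\delta_1)$. Contraction of the leaves gives
$$\|(1-\mathcal A)U^kF\|_\infty\le Ce^{(\delta_1-\lambda)k}\|F\|_{C^1}.\tag{12}$$

Let $\Pi_j$, $j\ge0$, be the spectral projection of $\sqrt{1-\Delta}$ on $[2^j,2^{j+1})$, where $\Delta$ is the Laplacian of $M$.

**Lemma.** *There is $\beta\in(0,\frac12]$ such that, for $g\in C^1$ and $F=\Pi_jF$,*
$$|\langle g,\mathcal AF\rangle|\le C\,2^{-2\beta j}\|g\|_u\|F\|_2 .\tag{13}$$

*Proof.* Normalize $\|g\|_u=\|F\|_2=1$. Put $\varphi=\mathcal A_iF$, and cut $g$ off smoothly outside a small neighborhood of the support of $\vartheta_i$. Let $\Gamma^s_t$ and $\Gamma^u_t$ translate the leaf coordinate by $t$ in the stable and unstable box. Their Jacobians are $1+O(|t|^\theta)$, and
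$$\|\varphi\|_2\le C,\qquad \|\varphi\circ\Gamma^s_t-\varphi\|_2+\|g\circ\Gamma^u_t-g\|_2\le C|t|^\theta.\tag{14}$$

In Darboux coordinates $(v,v_0)\in\mathbb R^{2n-2}\times\mathbb R$ we have $\Theta=dv_0-\frac12\Omega(v,dv)$, with $\Omega$ the standard symplectic form. This form is left invariant for the Heisenberg product
$$(v,v_0)(v',v_0')=\big(v+v',\,v_0+v_0'+\tfrac12\Omega(v,v')\big),$$
and $\mu_L$ is a Haar measure. We measure distance by $|x^{-1}x'|$, where $|(v,v_0)|=|v|+|v_0|^{1/2}$. A ball of radius $r$ has volume $Cr^{2n}$.

Let $\mathcal T_yg(x)=g(xy)$. Let $M_r$ be the average of $\mathcal T_y$ against a fixed smooth, compactly supported probability density, rescaled by $(v,v_0)\mapsto(rv,r^2v_0)$. Then $M_{r/2}-M_r=\int k_r(y)\mathcal T_y\,dy$ with $\int k_r=0$. We show that for some $c_0>0$
$$|\langle(M_{r/2}-M_r)g,\varphi\rangle|\le Cr^{c_0}.\tag{15}$$

Let $r\le\ell\ll1$. In $\iint\varphi(x)k_r(x^{-1}x')g(x')\,dx\,dx'$ substitute $\Gamma^s_{\ell t}x$ for $x$ and $\Gamma^u_{\ell t'}x'$ for $x'$, and average over $t$ and $t'$. By eq. (14), at a cost $O(\ell^\theta)$ the kernel is replaced by
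$$\mathcal K(x,x')=\iint\chi(t)\chi(t')\,k_r\big((\Gamma^s_{\ell t}x)^{-1}\Gamma^u_{\ell t'}x'\big)\,dt\,dt' .$$
The leaves are tangent to $\ker\Theta$, so $\mathcal K$ vanishes unless $|x^{-1}x'|\le C\ell$. By a covering with bounded overlap, it suffices to bound its $L^2$ operator norm on each ball of radius $C\ell$.

On such a ball, for $|t|\le1$, the $v$-component of $\partial_t\Gamma^s_{\ell t}x$ is $\ell A^s+O(\ell^{1+\theta})$. Here $A^s$ is a constant matrix parametrizing a Lagrangian subspace. Along the curve $b\mapsto x^{-1}\Gamma^s_{b\ell t}x$, $0\le b\le1$, tangency to $\ker\Theta$ gives $\dot v_0=\frac12\Omega(v,\dot v)=O(\ell^{2+\theta})$. Hence $\Gamma^s_{\ell t}x$ lies within distance $C\ell^{1+\theta/2}$ of $x\cdot(\ell A^st,0)$. The same holds for $\Gamma^u$, with a matrix $A^u$.

Making these two replacements changes $\mathcal K$ pointwise by $O(r^{-2n-1}\ell^{1+\theta/2})$, and therefore in norm by $O((\ell/r)^{2n+1}\ell^{\theta/2})$. The resulting operator is
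$$P^s(M_{r/2}-M_r)P^u=\int k_r(y)\,P^s(\mathcal T_y-1)P^u\,dy,\qquad P^{s,u}=\int\chi(t)\,\mathcal T_{(\ell A^{s,u}t,0)}\,dt .$$

Write $y=y^sy^0y^u$, with $y^s,y^u$ in the two Lagrangian subgroups and $y^0$ central. All three have size $O(r)$. Smoothness of $\chi$ shows that $P^s(\mathcal T_{y^s}-1)$ and $(\mathcal T_{y^u}-1)P^u$ have norm $O(r/\ell)$.

For the central factor, take the Fourier transform in $v_0$. At frequency $b\ne0$, the operator $\mathcal T_{y^0}-1$ is a scalar of modulus at most $Cr|b|^{1/2}$. By the Stone–von Neumann theorem, $\mathcal T$ acts at this frequency as a multiple of the Schrödinger representation on $L^2(\mathbb R^{n-1})$. In it, $P^u$ is multiplication by $\hat\chi(\ell X)$, where $X$ is the coordinate, and $P^s=\hat\chi(i\ell b\,Q\nabla)$. The matrix $Q$ and its inverse are bounded, by transversality.

The Hilbert–Schmidt norm of this product is $O((\ell^2|b|)^{-(n-1)/2})$, and its operator norm is at most $1$. Its norm is thus at most $C/(\ell|b|^{1/2})$. Consequently $\|P^s(\mathcal T_{y^0}-1)P^u\|\le Cr/\ell$.

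The left side of eq. (15) is therefore at most
$$C\big[\ell^\theta+(\ell/r)^{2n+1}\ell^{\theta/2}+r/\ell\big].$$
Taking $\ell=r^{1-c'}$ with $c'>0$ small proves eq. (15). Summing over dyadic scales gives
$$\langle g,\varphi\rangle=\langle M_rg,\mathcal A_iF\rangle+O(r^{c_0}).$$

The transpose of $\mathcal A_i$ is
$$\mathcal A_i^\dagger h(x')=\frac{\chi(t')}{J(y,t')}\int\vartheta_i(x)e^{V(x,x')}h(x)J(y,t)\,dt .$$
It maps $C^1$ boundedly into $C^\theta\subset H^{\theta/2}$. Since $\|M_rg\|_{C^1}\le Cr^{-2n-2}$, we get $|\langle M_rg,\mathcal A_iF\rangle|\le Cr^{-2n-2}2^{-j\theta/2}$. Taking $r$ to be a small constant times $2^{-j\theta/(8n+8)}$ proves the Lemma. ∎

We continue in the space $H^{-\beta}$, with squared norm $\sum_j2^{-2\beta j}\|\Pi_jF\|_2^2$. Put $z_0=2^{\beta/4}$. We shall choose an integer $N$, and then $\delta_1$, so that $e^{\lambda N}\ge2$ and $e^{2\delta_1N}\le z_0$. Define
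$$R_j=\Pi_jU^{N(j+1)}\mathcal A,\qquad \Lambda(F)=\mu_L(\mathcal AF).$$
Apply eq. (13) to $g=L^{N(j+1)}h$ with $h=\Pi_jh$, and use eq. (11). Apply it also to $g=1$. With $C$ independent of $N$, this gives
$$z_0^{j+1}\|R_j\Pi_i\|\le C\,2^{-\beta j/2-\beta i},\qquad \|\Lambda\Pi_i\|\le C\,2^{-\beta i}.\tag{16}$$

For $F\in C^1$, the functions $G_k=U^{Nk}F$ satisfy the identity
$$G_k=\sum_{j<k}R_jG_{k-j-1}+E_k,\tag{17}$$
$$E_k=\sum_{j\ge k}\Pi_jG_k+\sum_{j<k}\Pi_jU^{N(j+1)}(1-\mathcal A)G_{k-j-1}.$$
By eq. (12), $\|E_k\|\le Ce^{\delta_1Nk}2^{-\beta k}\|F\|_{C^1}$. So $\hat E(z)=\sum z^kE_k$ is analytic near the disc $|z|\le z_0$ and bounded there by $C\|F\|_{C^1}$.

Define $\mathcal B(z)$ by
$$\sum_jz^{j+1}R_jF=z\Lambda(F)\,1+\mathcal B(z)F .$$
We can make $\mathcal B$ as small as we wish on this disc. By eq. (16), the blocks $\Pi_j\mathcal B\Pi_i$ with $\max(i,j)>j_0$ have a small sum if $j_0$ is large. The remaining blocks have finitely many matrix elements, of the form
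$$z^{j+1}\big\langle L^{N(j+1)}h-\mu_L(h),\,\mathcal Af\big\rangle,$$
where $h$ and $f$ are eigenfunctions of $\Delta$. The functions $\mathcal Af$ lie in a fixed bounded subset of $C^\theta$, which is precompact in $L^2$. By mixing of $S_0$, these elements are small for large $N$ if $L^{N(j+1)}h$ is replaced by $h\circ S_0^{-N(j+1)}$. Fix such an $N$. The error in this replacement is then small for small $\delta_1$ and $\varepsilon$.

Put $X(z)=(1-\mathcal B(z))^{-1}1$ and $D(z)=1-z\Lambda(X(z))$. Solving eq. (17) gives
$$\sum_kz^kG_k=(1-\mathcal B)^{-1}\hat E+\frac{z\,\Lambda\big((1-\mathcal B)^{-1}\hat E\big)}{D(z)}\,X(z).$$
Since $\Lambda(1)=1+O(\delta_1)$, the function $D$ is uniformly close to $1-z$. By Rouché's theorem it has exactly one zero $z_*$ in the disc, and this zero is simple and near $1$. Cauchy's formula gives, in $H^{-\beta}$,
$$U^{Nk}F=z_*^{-k}\,c_*(F)\,X(z_*)+O(z_0^{-k}\|F\|_{C^1}),\tag{18}$$
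where $c_*(F)=-\Lambda\big((1-\mathcal B(z_*))^{-1}\hat E(z_*)\big)/D'(z_*)$.

Take $\xi=0$. Since $U1=1$, eq. (18) forces $z_*=1$ and $X(1)$ to be constant. Thus $F\circ S^{Nk}$ converges exponentially in $H^{-\beta}$ to a constant. As a functional of $F$ this constant is positive and normalized, so it defines a probability measure $\mu_\infty$. Pairing with $\rho_1$ shows that $\mu_\infty$ is $S$-invariant.

Applying this to $F\circ S^j$ for $j<N$ gives the estimate in (H2) with $q=1$ and $\gamma=N^{-1}\ln z_0$, uniformly in $\varepsilon$. Since $\kappa=O(\varepsilon)$, we have $\gamma>a\kappa$ for small $\varepsilon$. So (H2) holds.

For a fixed $\delta$, eq. (8) is now uniform in $\varepsilon$. Moreover $\bar\rho_T\ge e^{-T\|\sigma\|_\infty}\bar\rho_0$, and $\bar\rho_0$ is uniformly positive. Choosing first $T$ large and then $\varepsilon$ small gives $\inf\bar\rho_\infty>0$. Then eq. (9) gives $\mu_\infty(e^{-\Sigma_\tau})\ge C^{-1}$. Hence (i)–(iv) hold, by Theorem 1.

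To compute $\sigma_+$, write $\sigma=\varepsilon\sigma_1+O(\varepsilon^2)$. By eq. (10),
$$\sigma_1(x)=\frac{n\omega}2\int_0^{t_0}B(x_t)\sin\omega t\,dt,$$
where $x_t$ is the undriven motion. From $\mu_L(e^{-\sigma})=1$ we get $\mu_L(\sigma)=\frac12\varepsilon^2\mu_L(\sigma_1^2)+O(\varepsilon^3)$. Also
$$\sigma_+=\mu_L(\sigma)+\sum_{T\ge0}\mu_L\big((\rho_1-1)\,\sigma\circ S^T\big),$$
and by (H2) the terms of the series are $O(\varepsilon^2e^{-\gamma T})$. Dominated convergence gives
$$\lim_{\varepsilon\to0}\frac{\sigma_+}{\varepsilon^2}=\frac12\sum_{k\in\mathbb Z}\mu_L(\sigma_1\cdot\sigma_1\circ S_0^k)=\frac12\Big(\frac{n\omega}2\Big)^2\frac{t_0}2\,\hat{\mathcal C}(\omega).$$
The function $\mathcal C$ decays exponentially, by (H2) at $\varepsilon=0$, and $\mathcal C(0)>0$. So $\hat{\mathcal C}$ is nonnegative, analytic and not identically zero. This proves eq. (5) outside its discrete set of zeros.

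Finally take $F=1$ in eq. (18). Then $E_0=1$, and each $E_k$ with $k\geq 1$ tends to $0$ with $\delta_1$. So $\hat E$ is close to $1$ for small $\delta_1$, and $c_*(1)\mu_L(X(z_*))\ne0$. It follows that, for real $\xi$ with $|\xi|<\delta_1/\|\sigma\|_{C^1}$,
$$e(\xi)=\lim_{\tau\to\infty}\tau^{-1}\ln\mu_L(e^{-\xi\Sigma_\tau})=-N^{-1}\ln z_*(\xi).$$
By eq. (9) the same limit holds for $\mu_\infty$, and by eq. (1) we have $e(\xi)=e(1-\xi)$.

The operators $\mathcal B$ and $\Lambda$ are uniformly bounded and have matrix elements analytic in $\xi$. Hence $e$ is analytic and bounded on a complex disc of radius of order $1/|\varepsilon|$. Cauchy's estimate gives $e'''=O(|\varepsilon|^3)$ on the disc of half that radius.

Since $e(0)=e(1)=0$ and $e'(0)=-\sigma_+$, Taylor's formula gives $e''(0)=2\sigma_++O(|\varepsilon|^3)$. By eq. (5), $e''\ge\sigma_+$ for $|\xi|\le c_1/|\varepsilon|$, with some $c_1>0$. As $e'(\frac12)=0$, the values of $-e'/\sigma_+$ cover an interval $|p|<c/|\varepsilon|$.

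The local Gärtner–Ellis theorem [20] says that if the limiting cumulant generating function is differentiable and strictly convex on an interval about $0$, then large deviations in the range of its derivative are governed by its Legendre transform. This gives the limit in eq. (6), with $\zeta(p)=\inf_\xi[e(\xi)+\xi p\sigma_+]$ analytic and strictly concave. The substitution $\xi\to1-\xi$ gives $\zeta(p)-\zeta(-p)=p\sigma_+$. ∎

In this example the attractor has zero Liouville measure, which is the situation that caused the doubt in [1]. Indeed, Chebyshev's inequality with $e(\xi)$ and the Borel–Cantelli lemma show that forward averages of $\sigma$ tend to $\sigma_+$ almost surely for both $\mu_L$ and $\mu_\infty$. Backward averages then tend to $\sigma_+$ for $\mu_\infty$, by invariance, but to $-\sigma_+$ for $\mu_L$, by time reversal. So $\mu_\infty$ is singular with respect to every $\mu_T$ with $T$ finite. Furthermore, by eq. (10) the central Lyapunov exponent is $-\sigma_+/n$. There are thus $n$ negative exponents and only $n-1$ positive ones, and yet the slope of the fluctuation relation is exactly one.

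The threshold $\gamma>a\kappa$ is not claimed to be optimal, and systems with singularities or without the splitting (H1) are not covered. Theorem 1 compares probabilities for every $p$ but does not by itself assert that a rate function exists. Theorem 2 provides one for $|p|<c/|\varepsilon|$, which is a fixed fraction of the possible range $|p|\le\|\sigma\|_\infty/\sigma_+=O(1/|\varepsilon|)$.

---

[1] E. G. D. Cohen, G. Gallavotti, J. Stat. Phys. **96**, 1343 (1999); cond-mat/9903418.

[2] D. J. Evans, E. G. D. Cohen, G. P. Morriss, Phys. Rev. Lett. **71**, 2401 (1993).

[3] D. J. Evans, D. J. Searles, Phys. Rev. E **50**, 1645 (1994).

[4] G. Gallavotti, E. G. D. Cohen, Phys. Rev. Lett. **74**, 2694 (1995); J. Stat. Phys. **80**, 931 (1995). See also D. Ruelle, J. Stat. Phys. **95**, 393 (1999).

[5] G. Gentile, Forum Math. **10**, 89 (1998).

[6] C. Maes, E. Verbitskiy, Commun. Math. Phys. **233**, 137 (2003); N. Cuneo, V. Jakšić, C.-A. Pillet, A. Shirikyan, arXiv:1712.05167 and arXiv:2602.11768.

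[7] M. Demers, L. Rey-Bellet, H.-K. Zhang, Commun. Math. Phys. **363**, 699 (2018).

[8] D. J. Searles, L. Rondoni, D. J. Evans, J. Stat. Phys. **128**, 1337 (2007); arXiv:0709.1327.

[9] V. Jakšić, C.-A. Pillet, L. Rey-Bellet, Nonlinearity **24**, 699 (2011); arXiv:1009.3248.

[10] J. Kurchan, J. Stat. Phys. **128**, 1307 (2007).

[11] X. Bressaud, C. Liverani, Ergodic Theory Dynam. Systems **22**, 129 (2002); R. Bowen, Lecture Notes in Math. **470** (Springer, 1975).

[12] M. Hirsch, C. Pugh, M. Shub, Lecture Notes in Math. **583** (Springer, 1977); C. Pugh, M. Shub, A. Wilkinson, Duke Math. J. **86**, 517 (1997); Ya. Pesin, *Lectures on Partial Hyperbolicity and Stable Ergodicity* (EMS, 2004).

[13] D. Kleinbock, G. Margulis, Amer. Math. Soc. Transl. **171**, 141 (1996). For recent uses with exponential mixing, see D. Dolgopyat, A. Kanigowski, F. Rodriguez Hertz, Ann. of Math. **199** (2024), and A. Maldonado, arXiv:2504.04044.

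[14] D. Dolgopyat, Ann. of Math. **147**, 357 (1998); C. Liverani, Ann. of Math. **159**, 1275 (2004). See also M. Tsujii, Nonlinearity **23**, 1495 (2010).

[15] M. Tsujii, Z. Zhang, arXiv:2604.18891.

[16] A. Katok, with K. Burns, Ergodic Theory Dynam. Systems **14**, 757 (1994).

[17] G. B. Folland, E. M. Stein, Comm. Pure Appl. Math. **27**, 429 (1974).

[18] O. Sarig, Invent. Math. **150**, 629 (2002).

[19] D. V. Anosov, Proc. Steklov Inst. Math. **90** (1967).

[20] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), §2.3.
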